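# When does a crystal of finite size have exactly two types of electronic states?

Claude

*Autonomous unpublished manuscript*

## Abstract

A one-dimensional crystal of $N$ periods has $N-1$ levels lying exactly on each bulk band, and its remaining levels do not depend on $N$. We give necessary and sufficient conditions for this two-type law in films, finite rectangular crystals and chains with coupled channels. The main tool is an inequality between spectral determinants, valid for all $N\ge2$, which is strict unless the transmission operator of one period is Hermitian. The law is therefore either exact for every $N$, or it fails for infinitely many levels, with a total error that does not vanish as $N\to\infty$. For a smooth potential, a film obeys the law if and only if its lattice admits the reflection in its surface and either the surface is a mirror plane of the potential or the normal variable separates. In particular, the law fails for every (001) film of the diamond structure. For coupled chains, there are potentials that obey it at every boundary position although they cannot be decoupled.

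---

Bloch's theorem describes an infinite crystal, and cutting the crystal removes the symmetry on which the theorem rests. It is natural to ask when the levels of the finite piece can nevertheless be read off exactly from the bulk bands.

In one dimension, the bands were analysed by Kramers [1] and surface states were found by Tamm [2]. A close correspondence between confined levels and bulk bands appeared in the film calculations of Zhang, Yeh and Zunger [3] and in the Kronig–Penney model [4]. Ren [5] proved it exactly for every periodic potential and every boundary position $\tau$. A crystal of length $Na$ has $N-1$ states in each band, at wave numbers $j\pi/Na$, and one state for each gap, with energy independent of $N$.

Ren later stated the same law for films, including fcc (001) and (110) films at arbitrary $\tau$ [6], and for finite three-dimensional crystals [7]. His account [8] notes that these extensions rely partly on physical intuition and that the multidimensional states are not well understood. Boundary-matrix methods [9] solve finite lattice models, but they do not identify the potentials for which the law holds.

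In this work we identify those potentials. The results are stated below and proved in the appendices.

All cases are covered by the equation
$$-u''(x)+[A+V(x)]u(x)=\lambda u(x),\qquad V(x+a)=S^{-1}V(x)S. \tag{1}$$
Here $u(x)$ lies in a Hilbert space $\mathfrak h$. The operator $A\ge0$ is self-adjoint, with $\operatorname{Tr}e^{-tA}\le Ct^{-\nu}$ for $0<t\le1$. The potential $V(x)$ is self-adjoint, measurable and bounded in norm by $\|V\|$. The operator $S$ is unitary and commutes with $A$. There are two main examples.

* A **chain** with $m$ channels has $\mathfrak h=\mathbb C^m$, $A=0$ and $S=1$.
* A **film** has a real bounded potential $V(x,y)$, with $y\in\mathbb R^{d-1}$ and $d\ge2$. The potential is periodic under a lattice $\Gamma$ in $y$ and under one further vector $(a,s)$. At in-plane wave vector $k$ we take $\mathfrak h=L^2(\mathbb R^{d-1}/\Gamma)$, $A=(-i\nabla_y+k)^2$ and $Sf(y)=f(y+s)$.

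Let $H_N$ be the operator in (1) on $(\tau,\tau+Na)$ with Dirichlet conditions. Let $H(\theta)$ be the Bloch operator on one period, with $Su(\tau+a)=e^{i\theta}u(\tau)$ and the same condition on $u'$. Its eigenvalues are the bands $\varepsilon_n(\theta)$. Put $\theta_j=j\pi/N$. The **two-type law** is the following statement, with multiplicities:
$$\varepsilon_n(\theta_j)=\varepsilon_n(-\theta_j),\qquad \operatorname{spec}H_N=\operatorname{spec}H_1\ \sqcup\ \bigsqcup_{j=1}^{N-1}\operatorname{spec}H(\theta_j). \tag{2}$$
The case $N=1$ shows that the size-independent levels must be those of $H_1$.

To measure the failure of (2), list in increasing order the eigenvalues $\Lambda_i$ of $H_N\oplus H_N$ and the eigenvalues $\Lambda_i^0$ of $H_1\oplus H_1\oplus\bigoplus_{0<|j|<N}H(\theta_j)$. Under (2) the two lists agree. For $\lambda<-\|V\|$ define
$$\Theta_N(t)=\sum_i\big(e^{-t\Lambda_i}-e^{-t\Lambda_i^0}\big),\qquad D_N(\lambda)=-\int_0^\infty e^{\lambda t}\,\Theta_N(t)\,\frac{dt}{t}. \tag{3}$$
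Thus $D_N$ is the logarithm of the ratio of the true spectral determinant to the predicted one.

The transmission operator of one period is $T(\lambda)g=u'(\tau)$, where $u$ solves (1) with $u(\tau)=0$ and $u(\tau+a)=g$. Put $\beta=TS^{-1}$. We call the cell **reciprocal** if $\beta(\lambda)$ is Hermitian for all $\lambda<-\|V\|$.

**Theorem 1.** *For all $N\ge2$ and $\lambda<-\|V\|$,*
$$D_N(\lambda)\ge c(\lambda)\ge0, \tag{4}$$
*where $c(\lambda)$ is independent of $N$ and is positive whenever $\beta(\lambda)$ is not Hermitian. Moreover:*

*(a) If the cell is reciprocal, (2) holds for every $N$.*

*(b) Otherwise, for each $N\ge2$, the two lists cannot be made equal by deleting finitely many entries. In addition, there are $t_0,c>0$ such that $\sum_i|e^{-t_0\Lambda_i}-e^{-t_0\Lambda_i^0}|\ge c$ for all $N\ge2$.*

For one channel, $\beta$ is a real number, so (a) gives the decomposition of [5]. In general, a single size $N\ge2$ decides the law for all sizes.

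For a film, write $V=v(x)+W(x,y)$, where $v$ is the average over $y$. We call $V$ *separable* if $W$ is independent of $x$, and *mirror symmetric* if $V(2\tau-x,y)=V(x,y)$. The condition $2s\in\Gamma$ says that the lattice is invariant under reflection in the film plane.

**Theorem 2.** *(a) If $2s\in\Gamma$ and $V$ is mirror symmetric or separable, then (2) holds for all $N$ and $k$.*

*(b) If (2) holds for one $N\ge2$ and one $k$, then $2s\in\Gamma$ and $W(2\tau-x,y)=W(x,y)$.*

*(c) Suppose that (2) holds for some $N\ge2$, and that either*

* *$V$ is real-analytic and (2) holds at one $k$, or*
* *$V$ has an absolutely convergent Fourier series and (2) holds on a set of $k$ of positive measure.*

*Then $V$ is mirror symmetric or separable.*

If the conclusion of (b) holds at $\tau_1$ and $\tau_2$, then $W$ is invariant under the shift $x\mapsto x+2(\tau_2-\tau_1)$. The shifts that preserve $W$ form a closed subgroup of $\mathbb R$, which is discrete unless $V$ is separable. Hence **a nonseparable bounded potential obeys the law at no more than finitely many cuts per period**. Read as an exact statement for every $\tau$, the film law of [6] is false for every such potential.

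There may be no admissible cut at all. In scaled cubic coordinates, the (111) Fourier components of the diamond structure have the form
$$c_1\cos X\cos Y\cos Z+c_2\sin X\sin Y\sin Z,$$
with $c_1c_2\ne0$ whenever the (111) form factor is nonzero. The functions $\cos Z$ and $\sin Z$ are never even about the same point. So the law fails for (001) films at every $\tau$, every $k$ and every $N\ge2$.

Next let $V$ have a rectangular period lattice, and let $H_{\rm box}$ be the Dirichlet operator on $\prod_{i=1}^d(\tau_i,\tau_i+N_ia_i)$. For $I\subset\{1,\dots,d\}$, let $H^I(\theta)$ act on one cell, with Bloch phases $\theta_i$ in the directions $i\in I$ and Dirichlet conditions in the others. The law for the box says that $\operatorname{spec}H^I(\theta)$ is even in each $\theta_i$ and that
$$\operatorname{spec}H_{\rm box}=\bigsqcup_I\ \bigsqcup_{\substack{0<j_i<N_i\\ i\in I}}\operatorname{spec}H^I\big((j_i\pi/N_i)_{i\in I}\big). \tag{5}$$
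For $d=3$, the sets with $|I|=3,2,1,0$ give the bulk, surface, edge and corner states, in the numbers announced in [5].

**Theorem 3.** *Let $V$ have an absolutely convergent Fourier series. The law (5) holds for all $N_1,\dots,N_d$ if and only if, for each $i$, either $V$ is even in $x_i-\tau_i$, or $V$ is a function of $x_i$ plus a function of the other variables.*

Chains are less rigid than films. Let $M(\lambda)$ be the $2m\times2m$ transfer matrix of one period.

**Theorem 4.** *A chain obeys (2) for all $\tau$ and $N$ if and only if, in some fixed orthonormal basis, $V$ is block diagonal and each block satisfies $M+M^{-1}=\Delta(\lambda)\,1$ for a scalar function $\Delta$ depending on the block. For $m=2$ there are such potentials that are not diagonal in any fixed basis.*

Noncommuting finite-band matrix potentials of uniform spectral multiplicity were constructed earlier by Gesztesy and Sakhnovich [10].

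The proofs use several established tools:

* counting eigenvalues by Dirichlet-to-Neumann forms [11], and gluing determinants [12];
* exponentially growing solutions [13], and averaging over their parameters [14];
* transformation operators [15].

Appendix B solves an inverse problem with data on opposite faces. Its separable exception is the mechanism behind the non-uniqueness examples of Daudé, Kamran and Nicoleau [16]. We use that inverse problem as a tool and claim no priority for it alone. The contribution is the inequality (4) and the classification it yields.

In summary, the two-type law is equivalent to reciprocity of one period. In two or more dimensions, for the potentials of Theorem 2(c), this requires a mirror plane or separation of variables. For potentials that are merely bounded we have proved only parts (a) and (b) of Theorem 2. Theorem 3 is restricted to rectangular lattices.

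## Appendix A

We prove Theorem 1, taking $\tau=0$.

**Step 1. Reduction to the nodes $na$.** Let $q_\lambda$ be the quadratic form of (1), including the term $-\lambda\|u\|^2$. The boundary values of functions in its domain fill the trace space $X=D((1+A)^{1/4})$.

For real $\lambda\notin\operatorname{spec}H_1$, the solution on $(0,a)$ with $u(0)=f$ and $Su(a)=g$ has energy
$$q_\lambda[u]=\langle\alpha f,f\rangle+\langle\gamma g,g\rangle-2\operatorname{Re}\langle\beta g,f\rangle.$$
This defines $\alpha,\gamma,\beta$ as forms on $X$, and integration by parts gives $\beta=TS^{-1}$. Put
$$\Sigma=\alpha+\gamma,\qquad h(\theta)=\Sigma-e^{i\theta}\beta-e^{-i\theta}\beta^*.$$
Let $J$ be the tridiagonal form on $X^{N-1}$ with $\Sigma$ on the diagonal, $-\beta$ above it and $-\beta^*$ below it.

The form domain of $H_N$ is the $q_\lambda$-orthogonal direct sum of two subspaces: functions vanishing at every node, and functions solving (1) between nodes. On the second subspace, in the coordinates $f_n=S^nu(na)$, the form is $J$. For $H(\theta)$, the corresponding form is $h(\theta)$.

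Write $n(\cdot)$ for the number of eigenvalues below $\lambda$, and $\operatorname{ind}$ for the negative index. Then
$$n(H_N)=N\,n(H_1)+\operatorname{ind}J,\qquad n(H(\theta))=n(H_1)+\operatorname{ind}h(\theta). \tag{A.1}$$

If the cell is reciprocal, analytic continuation gives $\beta=\beta^*$ for all real $\lambda\notin\operatorname{spec}H_1$. Then $h(\theta)=h(-\theta)$, and the discrete sine transform turns $J$ into $\bigoplus_{j=1}^{N-1}h(\theta_j)$. Equation (A.1) now proves (a).

**Step 2. A uniform bound on $\Theta_N$.** Compress the problem to finitely many eigenspaces of $A$. These subspaces are invariant under $S$. Steps 2–4 concern the compressed problem, and their constants do not depend on the compression.

The Feynman–Kac formula expresses heat kernels as Wiener integrals of time-ordered exponentials of $-(A+V)$. The Dyson series and Hölder's inequality for Schatten norms bound the trace norm of each such exponential by $e^{t\|V\|}\operatorname{Tr}e^{-tA}$.

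Translate every path so that it starts in $(0,a)$. A closed path meeting $r$ nodes has $(N-r)_+$ translates inside $(0,Na)$. Its weight in $\Theta_N$ is therefore
$$2(N-r)_+-2(1-r)_+-(2N-2).$$
This vanishes for $r=0,1$ and has modulus at most $2r$ otherwise. By the reflection principle, closed paths meeting $r\ge2$ nodes have measure at most $2(4\pi t)^{-1/2}e^{-(r-1)^2a^2/4t}$.

A path from $x$ to $x+na$, with $n\ne0$, contributes only to the Bloch traces. It carries the unitary factor $S^{-n}$ and the weight $-\sum_{0<|j|<N}e^{in\theta_j}$, whose modulus is at most $2|n|$. Hence
$$|\Theta_N(t)|\le C\,t^{-1/2}e^{t\|V\|}\operatorname{Tr}e^{-tA}\sum_{n\ge1}n\,e^{-n^2a^2/4t}, \tag{A.2}$$
with $C$ independent of $N$.

**Step 3. $D_N$ as a finite determinant.** Fix $\lambda<-\|V\|$. Let $\Pi$ extend nodal values to piecewise solutions. By Step 1, the resolvent of $H_N$ is that of $N$ separate cells plus $\Pi J^{-1}\Pi^*$. Also $dJ/d\lambda=-\Pi^*\Pi$. So the trace of the added term is $-\frac{d}{d\lambda}\log\det J$, and likewise for $H(\theta)$.

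The contributions of the separate cells cancel in $\Theta_N$. Thus $D_N$ has the same derivative in $\lambda$ as $\log F$, where
$$F=\frac{(\det J)^2}{\prod_{0<|j|<N}\det h(\theta_j)}.$$
As $\lambda\to-\infty$, we have $D_N\to0$ by (A.2). Also $\beta\to0$ while $\Sigma$ increases, so $F\to1$. Therefore $D_N=\log F$.

**Step 4. The inequality.** The form $q_\lambda$ is coercive. The trace theorem therefore bounds $h(\theta)$ above and below by multiples of the squared norm of $X$. Put
$$b=\Sigma^{-1/2}\beta\Sigma^{-1/2},\qquad g(\theta)=1-e^{i\theta}b-e^{-i\theta}b^*.$$
Since $h(\theta)+h(\theta+\pi)=2\Sigma$, we have $c_0\le g(\theta)\le2$ with $c_0=c_0(\lambda)>0$.

Close the chain into a periodic or antiperiodic ring of $N$ nodes. The ring matrix is diagonalized by the angles $\theta_j$ with $j$ even or odd, respectively. Deleting one node leaves $J$. Jacobi's formula for complementary minors, applied to both rings, gives
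$$F=\det g(0)\,\det g(\pi)\,\det G_0\,\det G_1,\qquad G_e=\frac1N\sum_{\substack{-N<j\le N\\ j\equiv e\ (\mathrm{mod}\ 2)}}g(\theta_j)^{-1}.$$

Let a hat denote replacement of $b$ by $(b+b^*)/2$. This leaves $g(0)$ and $g(\pi)$ unchanged, and the sine transform gives $\hat F=1$. Consequently
$$F=\frac{\det G_0}{\det\hat G_0}\cdot\frac{\det G_1}{\det\hat G_1}.$$

With $Y=i(b-b^*)$, we have $g(\pm\theta)=\hat g(\theta)\mp Y\sin\theta$. Hence
$$\tfrac12\big[g(\theta)^{-1}+g(-\theta)^{-1}\big]=\big(\hat g-\sin^2\!\theta\;Y\hat g^{-1}Y\big)^{-1}\ge\hat g^{-1}+\sin^2\!\theta\;\hat g^{-1}Y\hat g^{-1}Y\hat g^{-1}.$$
Each of the two sets of angles is symmetric modulo $2\pi$, so $G_e\ge\hat G_e$. Using $\hat g\le2$ and $\sum_{-N<j\le N}\sin^2\theta_j=N$, we obtain
$$\operatorname{Tr}(G_0-\hat G_0)+\operatorname{Tr}(G_1-\hat G_1)\ge\tfrac18\operatorname{Tr}Y^2.$$
Finally, $\hat G_e\le c_0^{-1}$, and $\det(1+Q)\ge1+\operatorname{Tr}Q$ for $Q\ge0$. Therefore
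$$F\ge1+\frac{c_0}{8}\operatorname{Tr}Y^2. \tag{A.3}$$

**Step 5. Removing the compression.** Let the compression increase to $\mathfrak h$. By min–max, the eigenvalues decrease to those of the full problem, so the heat traces converge. Thus (A.2) persists, and $D_N$ converges by dominated convergence.

Let $f,f'$ be nonzero finite combinations of eigenvectors of $A$. The minimal energies with these boundary values converge, because projections of a minimizer converge in form norm. By polarization, the matrix elements of $\Sigma$ and $\beta$ converge. Thus (A.3) yields
$$D_N(\lambda)\ge\log\left(1+\frac{c_0\,|\langle(\beta-\beta^*)f',f\rangle|^2}{8\,\langle\Sigma f,f\rangle\langle\Sigma f',f'\rangle}\right).$$
Such vectors are dense in $X$, so this proves (4).

**Step 6. Proof of (b).** Fix $\lambda$ with $c(\lambda)>0$. Suppose the lists agreed after finitely many deletions. Then $\Theta_N$ would be a finite exponential sum vanishing to infinite order at $t=0$, by (A.2). It would vanish identically, contradicting (4).

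Let $\delta_N(E)$ be the difference of the counting functions of the two lists. Then
$$\Theta_N(t)=t\int e^{-tE}\delta_N\,dE,\qquad \sum_i\big|e^{-t\Lambda_i}-e^{-t\Lambda_i^0}\big|=t\int e^{-tE}|\delta_N|\,dE.$$
By (A.2), choose $t_0$ so that the interval $t<t_0$ contributes at most $c(\lambda)/2$ to $D_N$, for every $N$. All levels are at least $-\|V\|$, so the remaining interval gives
$$\frac{c(\lambda)}2\le\frac{e^{\lambda t_0}}{-\|V\|-\lambda}\int e^{-t_0E}|\delta_N|\,dE.$$
This completes the proof. ∎

## Appendix B

We prove Theorem 2. Take $\tau=0$. Give the torus $\mathbb T=\mathbb R^{d-1}/\Gamma$ measure one, and put $\Omega=(0,a)\times\mathbb T$. Write $f_\eta(x)$ for the coefficient of $e_\eta=e^{i\eta\cdot y}$, where $\eta\in\Gamma^*$. Put $\tilde V(x,y)=V(-x,y)=\tilde v+\tilde W$.

For $p\in\mathbb C^{d-1}$, write $p^2=p\cdot p$ and
$$L_V(p)=-\partial_x^2+(-i\nabla_y+p)^2+V-\lambda.$$
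Call $(p,\lambda)$ *regular* if the Dirichlet problems in question are uniquely solvable. Then $T_V(p,\lambda)$ is defined as before.

Let $V'$ be any bounded potential. Suppose $L_V(p)u=0$ with $u(0)=0$ and $u(a)=g$, and $L_{V'}(-p)w=0$ with $w(a)=0$. Green's formula gives
$$\int_{\mathbb T}\big[(T_V-T_{V'})g\big]\,w(0,\cdot)=-\int_\Omega(V-V')\,uw. \tag{B.1}$$

**Step 1. The meaning of reciprocity.** Let $p=k$, $\lambda=-\kappa^2$ and $\mu^2=\kappa^2+|k+\eta|^2$. Apply (B.1) with
$$V'=0,\qquad g=e_\eta,\qquad w=e_{-\eta}\,\frac{\sinh\mu(a-x)}{\sinh\mu a}.$$
In every mode, the free Dirichlet Green's function is at most $e^{-\kappa|x-x'|}/2\kappa$. For large $\kappa$, a Neumann series therefore gives $\|e^{\kappa(a-x)}u\|\le2\sqrt a$. Since $|w|\le e^{-\kappa x}$,
$$\langle T_Ve_\eta,e_\eta\rangle=\frac{\mu}{\sinh\mu a}+O(e^{-\kappa a})\sim2\kappa e^{-\kappa a}.$$
If $\beta=T_VS^{-1}$ is Hermitian, it follows that $e^{i\eta\cdot s}$ is real for every $\eta$. Thus $2s\in\Gamma$, which means $S^2=1$.

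Reflecting the cell replaces $T_V$ by $T_V^*$. Since $\tilde V(x)=SV(a-x)S^{-1}$, we get $T_{\tilde V}=ST_V^*S^{-1}$. Hence
$$\text{the cell is reciprocal}\iff 2s\in\Gamma\ \text{ and }\ T_V=T_{\tilde V}. \tag{B.2}$$

Now assume $2s\in\Gamma$. A mirror-symmetric potential satisfies (B.2). For a separable potential, $T_V$ is a real function of $A+W$, which commutes with $S$, so $\beta$ is again Hermitian. This proves (a).

From now on assume (2) for some $N\ge2$ and some $k$. By Theorem 1, (B.2) holds. Multiplication by $e_\eta$ and continuation in $\lambda$ extend $T_V=T_{\tilde V}$ to all regular pairs with $p\in k+\Gamma^*$.

**Step 2. Growing solutions.** Put $\sigma_\xi(x)=e^{i\xi x}-e^{-(2\kappa+i\xi)x}$ and $\|V\|_*=\sum_\eta\|V_\eta\|_\infty$. The latter is finite when $V$ has an absolutely convergent Fourier series.

**Lemma.** *Let $\kappa$ be large, $\xi$ real, and $p^2-\lambda=(\kappa+i\xi)^2$. Then $L_V(p)u=0$ has a solution $u=e^{\kappa x}(\sigma_\xi+r)$ in $H^2(\Omega)$, with $u(0)=0$ and $\|r\|_{L^2}\le C/\kappa$. If $\|V\|_*<\infty$, then also*
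$$\|r_\eta\|_{L^2(0,a)}\le\rho_\eta(\xi),\qquad \sum_\eta\|\rho_\eta\|_{L^2(d\xi)}\le C\kappa^{-1/2}. \tag{B.3}$$
*The functions $\rho_\eta$, the constant $C$ and the threshold for $\kappa$ do not depend on $p$.*

*Proof.* In mode $\eta$, put $\mu^2=(p+\eta)^2-\lambda$ with $\operatorname{Re}\mu\ge0$. Invert $-\partial_x^2+\mu^2$ by the kernel
$$G(x,x')=\begin{cases}-\mathbf 1_{x'<x}\,\dfrac{\sinh\mu(x-x')}{\mu},&\operatorname{Re}\mu\le\kappa,\\[2mm] \dfrac{e^{-\mu|x-x'|}-e^{-\mu(x+x')}}{2\mu},&\operatorname{Re}\mu>\kappa.\end{cases}$$
In both cases $G(0,x')=0$, and
$$e^{-\kappa(x-x')}|G|\le1/\kappa,\qquad e^{-\kappa(x-x')}|\partial_{x'}G|\le1.$$
So $\mathcal G=e^{-\kappa x}Ge^{\kappa x}$ has norm at most $a/\kappa$. We solve $r=-\mathcal GV(\sigma_\xi+r)$ by a Neumann series. For large $|\eta|$, the operator $G$ has norm $O(|\eta|^{-2})$. Together with the equation, this gives $u\in H^2$.

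For a bounded function $f(x)$, set $z(x;\xi)=\int_0^xe^{-\kappa(x-x')}e^{i\xi x'}f(x')\,dx'$. Integration by parts gives, uniformly in $\mu$ and for $\kappa\ge1$,
$$|\mathcal G(e^{i\xi x}f)|\le|z(a;\xi)|+\int_0^a|z(x;\xi)|\,dx.$$
Plancherel's theorem gives $\|z(x;\cdot)\|_{L^2(d\xi)}^2\le\pi\|f\|_\infty^2/\kappa$.

Apply this to $f=V_\eta$, and to $f=e^{-2\kappa x}V_\eta$ with $-\xi$ in place of $\xi$. The first Neumann term then has majorants $\rho^0_\eta(\xi)$ with $\|\rho_\eta^0\|_{L^2}\le C\kappa^{-1/2}\|V_\eta\|_\infty$. Each further term convolves these majorants in $\eta$ with $(a/\kappa)\|V_\eta\|_\infty$. Summing for $\kappa\ge2a\|V\|_*$ proves (B.3). ∎

Apply the lemma also to $\tilde V(a-x,y)$, with $-(p+\eta)$ in place of $p$. When $(p+\eta)^2-\lambda=(\kappa+i\xi)^2$, it gives a solution of $L_{\tilde V}(-p)w=0$ with $w(a)=0$, of the form
$$w=e_{-\eta}\,e^{\kappa(a-x)}\big(\sigma_\xi(a-x)+\tilde r\big). \tag{B.4}$$

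**Step 3. Proof of (b).** Fix $\eta\ne0$. Let $\lambda=-\ell^2\to-\infty$, and choose $p\in k+\Gamma^*$ with $p/\ell\to\vartheta\in\mathbb R^{d-1}$. Construct $u$ and $w$ with $\xi=0$ and with respective rates
$$\mu=\sqrt{|p|^2+\ell^2},\qquad \mu'=\sqrt{|p+\eta|^2+\ell^2}.$$
Then $\mu'-\mu\to\zeta=\vartheta\cdot\eta/\sqrt{1+|\vartheta|^2}$, and both amplitudes tend to $1$ in $L^2$. Equation (B.1) with $V'=\tilde V$ gives
$$\int_0^a(V_\eta-\tilde V_\eta)\,e^{-\zeta x}\,dx=0\qquad(|\zeta|<|\eta|).$$
Hence $W=\tilde W$ on the cell. Since $2s\in\Gamma$, both functions have the period $(a,s)$, so they agree everywhere. This proves (b).

**Step 4. The averaged potentials.** Let $\varphi(x,E)$ solve $-\varphi''+v\varphi=E\varphi$ with $\varphi(0)=0$ and $\varphi'(0)=1$. Define $\tilde\varphi$ in the same way from $\tilde v$.

Fix a nonreal $E$, and a vector $\omega$ with $\omega\cdot\eta\neq0$ for all nonzero $\eta\in\Gamma^*$. Let $p\in k+\Gamma^*$ tend to infinity within a bounded distance of the ray through $\omega$. Put $\lambda=|p|^2+E$.

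For $g=1$, the solution is $u=u^0-(H_1-\lambda)^{-1}Wu^0$, where $u^0=\varphi/\varphi(a,E)$. The function $Wu^0$ has no zero mode. On the other modes, the free Dirichlet resolvent has eigenvalues
$$\big[(n\pi/a)^2+2p\cdot\eta+|\eta|^2-E\big]^{-1}.$$
These are bounded by $|\operatorname{Im}E|^{-1}$, and each tends to zero. By dominated convergence and the resolvent identity, $u\to u^0$ in $L^2$.

Use (B.1) with $V'=v$ and with $w$ independent of $y$. Since $W$ has mean zero, it gives $\int_{\mathbb T}T_V1\to1/\varphi(a,E)$. The same holds for $\tilde V$. Therefore $\varphi(a,E)=\tilde\varphi(a,E)$ for all $E$.

The transformation-operator theorem [15] supplies a real continuous kernel $K$ on $0\le x'\le x\le a$ such that
$$\tilde\varphi(x,E)=U\varphi:=\varphi(x,E)+\int_0^xK(x,x')\varphi(x',E)\,dx',\qquad K(x,x)=\tfrac12\int_0^x(\tilde v-v).$$
The functions $\varphi(\cdot,E)$ are complete in $L^2(0,a)$, so $K(a,\cdot)=0$.

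Their span is also dense in $\{f\in H^2:f(0)=0\}$. Indeed, such an $f$ is determined continuously by the pair $(f'(0),-f''+vf)$, and the pairs $(1,E\varphi)$ are complete in $\mathbb C\oplus L^2$. Hence, on this space,
$$(-\partial_x^2+\tilde v)U=U(-\partial_x^2+v),$$
and $U$ preserves $f(0)$, $f'(0)$ and $f(a)$.

Now take any regular pair at which $T_V=T_{\tilde V}$. Let $L_V(p)u=0$ with $u(0)=0$. Let $\tilde u$ solve the $\tilde V$ equation with the same Dirichlet data. Then $z=Uu-\tilde u$ satisfies
$$z(0)=z'(0)=z(a)=0,\qquad L_{\tilde V}(p)z=(WU-UW)u.$$
Pair this equation with any $w$ satisfying $L_{\tilde V}(-p)w=0$ and $w(a)=0$. Green's formula gives
$$\int_{\mathbb T}\iint_{0<x'<x<a}Z(x,x',y)\,u(x',y)\,w(x,y)=0,\qquad Z=K(x,x')\,[W(x,y)-W(x',y)]. \tag{B.5}$$

**Step 5. Real-analytic potentials.** Insert the solutions of Step 3 in (B.5), and multiply by $\mu^2e^{-\mu'a}$. The operators with kernels $\mu^2Ze^{-\mu(x-x')}$ are uniformly bounded on $L^2$. They converge strongly to multiplication by $K(x,x)\partial_xW$, because $\mu^2te^{-\mu t}\mathbf 1_{t>0}$ is an approximate identity. Thus
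$$\int_0^aK(x,x)\,W_\eta'(x)\,e^{-\zeta x}\,dx=0\qquad(|\zeta|<|\eta|),$$
and so $K(x,x)W_\eta'(x)=0$.

If $V$ is not separable, some $W_\eta'$ has only isolated zeros. Then $K(x,x)\equiv0$, so $v=\tilde v$ and $V=\tilde V$. This proves the first case of (c).

**Step 6. Absolutely convergent Fourier series.** Now (B.2) holds on a set of $k$ of positive measure. By analyticity it holds for every real $k$. By the analytic Fredholm theorem, the nonregular pairs form a proper analytic subset of $\mathbb C^d$. Its complement is connected, so $T_V=T_{\tilde V}$ at all regular pairs.

Fix $\eta\ne0$. For real $\xi,\xi'$, choose $p\in\mathbb C\eta$ and $\lambda$ by
$$p^2-\lambda=(\kappa+i\xi')^2,\qquad (p+\eta)^2-\lambda=(\kappa+i\xi)^2.$$
The solution $(p,\lambda)$ is polynomial in $(\xi,\xi')$. It is regular when $\kappa+i\xi=\kappa+i\xi'$ is a large real number. It is therefore regular for almost every real $(\xi,\xi')$.

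Put $Z^\kappa_\eta=\mathbf 1_{x'<x}\,e^{-\kappa(x-x')}Z_\eta$ and $m_*=\sup_\eta\|Z_\eta^\kappa\|_{L^2((0,a)^2)}$. Then $m_*<\infty$ and $Z_0^\kappa=0$. Insert the solution of the lemma, with parameter $\xi'$, and the solution (B.4) in (B.5). After division by $e^{\kappa a}$, the leading term is
$$\iint Z_\eta^\kappa(x,x')\,\sigma_{\xi'}(x')\,\sigma_\xi(a-x)\,dx'\,dx. \tag{B.6}$$

The function $\int_0^af\sigma_\xi\,dx$ is the Fourier transform of $f(x)$ on $(0,a)$, extended by $-e^{2\kappa x}f(-x)$ on $(-a,0)$. Hence
$$2\pi\|f\|^2\le\int_{\mathbb R}\Big|\int_0^af\sigma_\xi\,dx\Big|^2d\xi\le4\pi\|f\|^2. \tag{B.7}$$
So the $L^2(d\xi\,d\xi')$ norm of (B.6) is at least $2\pi\|Z_\eta^\kappa\|$.

The term containing only $r$ has modulus at most
$$\sum_{\eta_1}\rho_{\eta_1}(\xi')\,\Big\|\int_0^aZ^\kappa_{\eta-\eta_1}(x,\cdot)\,\sigma_\xi(a-x)\,dx\Big\|_{L^2(0,a)}.$$
By (B.3), (B.7) and Minkowski's inequality, its $L^2(d\xi\,d\xi')$ norm is at most $C\kappa^{-1/2}m_*$. The term containing only $\tilde r$ has the same bound.

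The term containing both remainders is at most $m_*\sum_{\eta_1}\rho_{\eta_1}(\xi')\sum_{\eta_2}\tilde\rho_{\eta_2}(\xi)$. Its norm is at most $Cm_*/\kappa$.

All constants are independent of $\eta$. Taking the supremum over $\eta$ gives $2\pi m_*\le C\kappa^{-1/2}m_*$. For large $\kappa$ this forces $m_*=0$, so $Z=0$.

**Step 7. The alternative.** Since $Z=0$, the operator $U$ commutes with multiplication by every $W_\eta$. So does $U^*$, because $\overline{W_\eta}=W_{-\eta}$.

Let $h_v$ and $h_{\tilde v}$ be the one-dimensional Dirichlet operators. The operator $U$ maps eigenfunctions of $h_v$ to eigenfunctions of $h_{\tilde v}$ with the same eigenvalues, so it intertwines their resolvents. Hence the compact self-adjoint operator $Q=U^*U-1$ commutes with the resolvent of $h_v$ and with every $W_\eta$.

*Case A: $Q=0$.* Then $U$ is unitary. Its spectrum is $\{1\}$, since $U-1$ is a Volterra operator. So $U=1$, which gives $v=\tilde v$. Thus $V$ is mirror symmetric.

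*Case B: $Q\ne0$.* An eigenspace of $Q$ with nonzero eigenvalue is finite-dimensional and is spanned by eigenfunctions of $h_v$. It contains a joint eigenvector $f\ne0$ of the commuting operators $W_\eta$.

Suppose $f$ vanished on a set of positive measure. Derivatives of a Sobolev function vanish almost everywhere on its zero set. So every $h_v^jf$ would vanish almost everywhere on that set. By a Vandermonde argument, some eigenfunction of $h_v$ would vanish there too, which is impossible.

Thus $f\ne0$ almost everywhere, and every $W_\eta$ is constant on $(0,a)$. Since $W$ is even and $2a$-periodic in $x$, the potential is separable. This completes the proof of (c). ∎

## Appendix C

**Proof of Theorem 3.** Assume the stated condition. View direction $i$ as equation (1), with $S=1$. Here $A$ is the negative Laplacian on the cross-section, with Dirichlet or Bloch conditions in each remaining direction.

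If $V$ is even in $x_i-\tau_i$, reflection of the cell gives $T=T^*$. If $x_i$ separates, $T$ is a real function of the transverse Hamiltonian. In either case Theorem 1(a) applies, and the Bloch spectrum is even in $\theta_i$. Applying it successively in all directions gives (5).

Conversely, assume the law. Fix a direction, say the first, and take $N_1=2$ and $N_2=\dots=N_d=n$. Divide the heat trace of (5) by $n^{d-1}$ and let $n\to\infty$.

By the Feynman–Kac formula, the diagonal heat kernel of the box is dominated by that of the film, and it approaches the latter far from the lateral faces. So the left side tends to the Brillouin-zone average over $k$ of the film trace $\operatorname{Tr}e^{-tH_2}$.

On the right side, the sets $I\supset\{2,\dots,d\}$ give Riemann sums. All other sets contribute $O(1/n)$. Using evenness in each phase, we find that the zone average of $\Theta_2(t)$ vanishes for every $t$.

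The bound (A.2) is uniform in $k$, so the zone average of $D_2(\lambda)$ also vanishes. By (4), $\beta(\lambda)$ is Hermitian for almost every $k$, and by continuity for every $k$. Theorems 1(a) and 2(c) give the required condition in this direction. ∎

**Proof of Theorem 4.** Fix a real $\lambda<-\|V\|$. Let $M$ be the transfer matrix from $\tau$ to $\tau+a$, acting on $(u,u')$, and let $B$ be its upper right block. Then $T=B^{-1}$. Conservation of the Wronskian gives
$$\Phi:=M+M^{-1}=\begin{pmatrix}P&B-B^*\\ R&P^*\end{pmatrix}$$
for some blocks $P$ and $R$. Also
$$\frac{d\Phi}{d\tau}=\left[\begin{pmatrix}0&1\\ V(\tau)-\lambda&0\end{pmatrix},\Phi\right].$$

By Theorem 1, the law holds at every cut exactly when $B=B^*$ for all $\tau$ and all such $\lambda$. Suppose this is so.

1. The upper right block of the differential equation gives $P=P^*$.
2. The diagonal blocks give $P'=R=-P'$. Hence $R=0$, and $P$ is independent of $\tau$.
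3. The lower left block gives $[V(\tau),P]=0$ for almost every $\tau$.

Decompose $\mathbb C^m$ orthogonally into minimal subspaces invariant under almost every $V(\tau)$. The transfer matrix respects this decomposition. By Schur's lemma, $P$ is scalar on each subspace, and this extends to all $\lambda$ by analyticity. Conversely, if $\Phi$ is scalar on each block, then $B=B^*$.

For the example, let $q_1$ be a nonconstant periodic step function. Let $q_2$ be a translate of $q_1$ that is continuous at one jump of $q_1$. Choose $\lambda_0<\min q_1$. At this energy, take positive Floquet solutions $\psi_1^\pm$ with multipliers $z^{\pm1}$, and let $\psi_2^\pm$ be their translates. Both pairs have the same nonzero Wronskian $w_0$. Put
$$V_0=\operatorname{diag}(q_1,q_2),\qquad \Psi=\begin{pmatrix}\psi_1^+&\psi_1^-\\ \psi_2^+&-\psi_2^-\end{pmatrix},\qquad \mathcal W=\Psi'\Psi^{-1}.$$
The determinant of $\Psi$ is negative. The matrix $\mathcal W$ is continuous and periodic, and equality of the Wronskians makes it symmetric. Define the Darboux transform
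$$V=V_0-2\mathcal W'=2\lambda_0+2\mathcal W^2-V_0.$$

For $\lambda\ne\lambda_0$, the map $u\mapsto u'-\mathcal Wu$ is a bijection from solutions for $V_0$ to solutions for $V$. It commutes with translation by $a$, so the two transfer matrices are similar. Since $q_1$ and $q_2$ have the same discriminant $\Delta$, we get $M+M^{-1}=\Delta\,1$.

At the chosen jump of $q_1$, the potential $V$ jumps by a nonzero multiple of $\operatorname{diag}(1,0)$. So only the coordinate basis could diagonalize $V$. But
$$V_{12}=-2\,(w_0/\det\Psi)',$$
and $\det\Psi$ is not constant, because
$$(\det\Psi)''=(q_1+q_2-2\lambda_0)\det\Psi+\text{a continuous function}$$
has a jump. Hence $V$ is not diagonal in any fixed basis. ∎

## References

[1] H. A. Kramers, Physica **2**, 483 (1935).

[2] I. Tamm, Phys. Z. Sowjetunion **1**, 733 (1932).

[3] S. B. Zhang, C.-Y. Yeh and A. Zunger, Phys. Rev. B **48**, 11204 (1993).

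[4] F. B. Pedersen and P. C. Hemmer, Phys. Rev. B **50**, 7724 (1994).

[5] S. Y. Ren, Ann. Phys. (N.Y.) **301**, 22 (2002); arXiv:cond-mat/0204211.

[6] S. Y. Ren, Europhys. Lett. **64**, 783 (2003).

[7] S. Y. Ren, *Electronic States in Crystals of Finite Size*, 2nd ed., Springer (2017).

[8] S. Y. Ren, arXiv:2103.02568.

[9] A. Alase, E. Cobanera, G. Ortiz and L. Viola, arXiv:1706.08902.

[10] F. Gesztesy and L. A. Sakhnovich, arXiv:math/0112132.

[11] L. Friedlander, Arch. Rational Mech. Anal. **116**, 153 (1991).

[12] D. Burghelea, L. Friedlander and T. Kappeler, J. Funct. Anal. **107**, 34 (1992).

[13] J. Sylvester and G. Uhlmann, Ann. Math. **125**, 153 (1987). For partial data and slabs, see A. L. Bukhgeim and G. Uhlmann, Commun. Partial Differ. Equ. **27**, 653 (2002), and X. Li and G. Uhlmann, Inverse Probl. Imaging **4**, 449 (2010).

[14] B. Haberman and D. Tataru, Duke Math. J. **162**, 497 (2013).

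[15] V. A. Marchenko, *Sturm–Liouville Operators and Applications*, Birkhäuser (1986), Chapter 1.

[16] T. Daudé, N. Kamran and F. Nicoleau, arXiv:1510.06559 and arXiv:1701.09056.
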